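\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ques}{Question}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\ot}{\otimes}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ext}{Ext}

\title{Recovering the coloured HOMFLY-PT knot homology from the colours 1 and 2}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the 1,2-coloured HOMFLY-PT homology of any knot, with a gluing map between the two colours, determines the reflexive hull of its $r$-coloured homology for every $r$. If the reduced homology grows at the rate predicted by Gukov and Sto\v si\'c, it determines the $r$-coloured homology itself. For such knots one test in colour 3 implies the homological knots-quivers formula, and hence a recursion, in all colours.
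\end{abstract}

\maketitle

\section{Introduction}

In this paper we ask how much of the coloured HOMFLY-PT homology of a knot is already contained in the colours 1 and 2. Mackaay, Sto\v si\'c and Vaz~\cite{MSV} constructed the theory for these two colours and proposed complexes for the higher exterior powers. Webster and Williamson~\cite{WW} proved invariance for all of them.

There are three main predictions about the dependence on the colour $r$. The first is that the reduced homology grows like the $r$-th power of the uncoloured one~\cite{GS,GGS}. The second is that its Poincar\'e polynomials come from a quiver with one vertex for each uncoloured generator~\cite{KRSS}. The third is that they satisfy a linear recursion in $r$~\cite{FGS}. Wedrich~\cite{We} proved the lower bound in the first. For the Euler characteristics, the third is a theorem of Garoufalidis, Lauda and L\^e~\cite{GLL}, and the second was proved for rational links by Sto\v si\'c and Wedrich~\cite{SW}. Computations in all colours for two-strand torus knots can be found in~\cite{Wa,Xu}.

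The $r$-coloured homology $H_r$ is a module over the symmetric polynomials in $r$ variables. From the colours 1 and 2 we build an explicit module $W_r$. It consists of symmetric rational functions with values in the $r$-th tensor power of the reduced uncoloured homology, subject to one condition along $x_1=x_2$. We prove the following.
\begin{itemize}
\item For every knot and every $r$, the reflexive hull of $H_r$ is $W_r$ (Theorem~\ref{thm:hull}).
\item If the first prediction holds for a knot, even only as a statement about the growth rate, then $H_r\cong W_r$ for all $r$ (Theorem~\ref{thm:growth}).
\item The colours 1 and 2 also provide quivers, whose series bound the Poincar\'e series of $W_r$. If the bound is sharp for $r=3$, it is sharp for all $r$ (Theorem~\ref{thm:quiver}).
\end{itemize}
So the first prediction and a finite calculation together imply the other two.

We do not settle any of the three predictions for all knots, and we do not verify the first for new families. It is not expected to hold in general (see~\cite{EKL}). Note also that $W_r$ depends on a gluing map between the colours 1 and 2, and not just on graded dimensions.

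Our starting point is the splitting of colours under deformation, due to Rose and Wedrich~\cite{RW} and Wedrich~\cite{We}. What we add to it is a system of explicit splitting maps which are compatible with each other. Recovering a free module from codimension one goes back to Chang and Skjelbred~\cite{CS}, and was used for full twists by Gorsky and Hogancamp~\cite{GH}. Modules like $W_r$ occur in the work of Feigin and Stoyanovsky~\cite{FS}. The test in colour 3 is modelled on the criterion for PBW bases of quadratic algebras~\cite{Pr}, and its proof uses a standard local cohomology argument (compare~\cite{Ko}).

In Section~\ref{sec:complexes} we recall the complexes and write their differentials as formulas. In Section~\ref{sec:split} we construct the splitting maps. In Sections~\ref{sec:hull}, \ref{sec:growth} and~\ref{sec:quiver} we prove the three results above, and in Section~\ref{sec:questions} we say what is left open. We work over $\bC$ and use~\cite{BH} for commutative algebra.

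\section{The coloured complexes}\label{sec:complexes}

An \emph{alphabet} $E$ of size $k$ is a multiset of $k$ numbers. We identify it with the monic polynomial $p_E(z)=\prod_{e\in E}(z-e)$. The ring of polynomial functions of $E$ is the ring $\Lambda(E)=\Lambda_k$ of symmetric polynomials, in which the variables have $q$-degree 2. We write $E+F$ for the union and put $\Res(E,F)=\prod_{e\in E,f\in F}(e-f)$.

Consider a crossing of two strands coloured $r$. Let $X,Y$ be the alphabets at the bottom left and right, and $X',Y'$ those at the top. For $0\le k\le r$ the web $\Gamma_k$ of \cite[Section~7]{MSV} has two rungs $A,B$ of size $k$ and a right edge $Z$ of size $r-k$. Its bimodule $\widehat\Gamma_k$ is the coordinate ring of the scheme
$$Y=Z+A,\qquad X+A=X'+B,\qquad Y'=Z+B.$$
This ring is finite and free over $\Lambda(X)\ot\Lambda(Y)$. An element is determined by its values at the points where $X+Y$ has no repetitions. At such points, and for $s\geq0$, put
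\begin{align*}
(d^+_sf)(A,Z,B)&=\sum_{z\in A\cap B}\frac{z^s\,p_X(z)}{p_{B-z}(z)}\,f(A-z,Z+z,B-z),\\
(d^-_sf)(A,Z,B)&=\sum_{z\in Z}\frac{z^s}{p_{Z-z}(z)}\,f(A+z,Z-z,B+z).
\end{align*}
The alphabets $X,Y,X',Y'$ are the same on both sides.

These formulas define bimodule maps $\widehat\Gamma_k\to\widehat\Gamma_{k\pm1}$. Indeed, $d_s^+$ splits off an edge $z$ from $Z$, multiplies by $z^s$, zips this edge to $X+A$ and removes the two resulting digons. The map $d^-_s$ is the reverse composite. Here a digon with edges $E-z$ and $z$ is removed by the trace $f\mapsto\sum_{z\in E}f/p_{E-z}(z)$. The zip of $z$ to $E$ is supported on the identity component, where it multiplies by $p_E(z)$.

Up to non-zero scalars, $d^\pm=d_0^\pm$ are the differentials of~\cite{MSV}. Let $m=|Z|$. In the complex of a positive crossing, $\widehat\Gamma_k$ has homological degree $-m$ and $q$-shift $m(m+1)$, and the differential is $d^+$. For a negative crossing it has homological degree $m$ and $q$-shift $m(m-1)-2r^2$, and the differential is $d^-$.

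The following lemma is well known~\cite{RW,HRW}.

\begin{lem}\label{lem:slide}
The coefficients of $p_X-p_{Y'}$ and $p_Y-p_{X'}$ act null-homotopically on the complex of a crossing.
\end{lem}
\begin{proof}
Expand $d^+_sd^-_{s'}+d^-_{s'}d^+_s$. The terms which move two different elements $z,w$ cancel in pairs, since they differ by replacing $z-w$ with $w-z$ in a denominator. Because $p_X$ vanishes on $B\setminus A$, the other terms add up to multiplication by the sum of the residues of $z^{s+s'}p_X(z)/p_{Y'}(z)$.

Take $s=0$ for a positive crossing and $s'=0$ for a negative one. The residue pairing on polynomials modulo $p_{Y'}$ is perfect, so these sums generate the same ideal as the coefficients of $p_X-p_{Y'}$. This ideal contains the coefficients of $p_Y-p_{X'}$, because $p_Xp_Y=p_{X'}p_{Y'}$.
\end{proof}

From now on we fix a braid on $n$ strands whose closure is a knot $K$. Let $C_r$ be the tensor product of the complexes of its crossings, with all strands coloured $r$. Let $X_1,\ldots,X_n$ be the alphabets at the bottom, and put
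$$R=\Lambda(X_1)\ot\cdots\ot\Lambda(X_n),\qquad R^\circ=\Lambda(X_2)\ot\cdots\ot\Lambda(X_n).$$
The \emph{total alphabet} $T=X_1+\cdots+X_n$ is the same at every height of the braid.

\begin{defn}
Let $D_r=HH(R^\circ,C_r)$ be the complex obtained by taking the Hochschild homology of each term, and let $H_r$ be its homology. We regard both as modules over $\Lambda_r=\Lambda(X_1)$. The \emph{reduced homology} $\overline H_r$ is the homology of $D_r\ot^{L}_{\Lambda_r}\bC$.
\end{defn}

We write $a$, $t$ and $q$ for the Hochschild, homological and internal degrees, and also for the corresponding variables in Poincar\'e series. We omit the overall shifts which make these series independent of the braid.

Leaving the first strand open loses no information. Compute $HH(R,C_r)$ by the Koszul complex on the differences between the power sums at the top and at the bottom. The $r$ differences belonging to $X_1$ can be replaced by those belonging to $T$, which are zero. So, up to regrading, the homology of~\cite{MSV,WW} is $H_r$ tensored with an exterior algebra on $r$ generators.

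On $D_r$ the top and bottom alphabets of each strand act in the same way. For the first strand this follows by using $T$. The permutation of the braid is an $n$-cycle, so by Lemma~\ref{lem:slide} all the $X_i$ act in the same way on $H_r$. In particular, $H_r$ is a finitely generated $\Lambda_r$-module.

All our formulas are invariant under simultaneous translation of the variables. Hence $\partial=\sum\partial/\partial x$ acts on $H_r$, compatibly with its action on $\Lambda_r$. It is locally nilpotent, and $[\partial,e_1]=r$ for the first elementary symmetric polynomial $e_1$. Therefore
\begin{equation}\label{eq:transl}
N=(\ker\partial)\ot\bC[e_1]
\end{equation}
for $N=H_r$, and for any other finitely generated graded $\Lambda_r$-module with such an operator. For $r=1$ we obtain
$$H_1=V\ot\bC[x],\qquad V=\ker\partial\cong\overline H_1.$$
This is the reduced HOMFLY-PT homology of $K$. It is non-zero, because its Euler characteristic is.

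\section{Splitting the colour}\label{sec:split}

Let $\br=(r_1,\ldots,r_b)$ be a sequence of positive integers with sum $r$. Let $O_\br$ be the ring $\Lambda_{r_1}\ot\cdots\ot\Lambda_{r_b}$ with the resultants between different factors inverted. Its points are the $b$-tuples of pairwise disjoint alphabets, and it is \'etale over $\Lambda_r$. For a module $N$ over $\Lambda_r$ or over $\Lambda_{r_1}\ot\cdots\ot\Lambda_{r_b}$, we write $N|_\br$ for the base change to $O_\br$. Tensor factors are always permuted with the sign rule
$$v\ot w\mapsto(-1)^{a(v)a(w)+t(v)t(w)}\,w\ot v.$$

\begin{prop}\label{prop:split}
There are $\Lambda_r$-linear maps
$$\psi_\br\colon H_r\to(H_{r_1}\ot\cdots\ot H_{r_b})|_\br$$
which preserve the three degrees, commute with $\partial$ and have the following properties.
\begin{enumerate}
\item The induced map on $H_r|_\br$ is an isomorphism.
\item If $\br'$ is the concatenation of sequences $\br^j$ with sums $r_j$, then $\psi_{\br'}=(\psi_{\br^1}\ot\cdots\ot\psi_{\br^b})\psi_\br$.
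\item Permuting the entries of $\br$ changes $\psi_\br$ by the corresponding permutation of the tensor factors.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\widetilde R$ be the ring of functions of the splittings $X_i=X_i^1+\cdots+X_i^b$ with $|X_i^j|=r_j$, for which the alphabets $T^j=\sum_iX_i^j$ are pairwise disjoint. It is \'etale over $R$. We call $j$ the \emph{block}. Put
$$\widetilde C=(C_{r_1}\ot\cdots\ot C_{r_b})\bigl[\Res(T^j,T^l)^{-1}:j\ne l\bigr].$$

\smallskip\noindent\emph{Step 1: splitting the edges.}
Let $E$ be an edge in a resolution of the braid. Then $p_E$ divides $p_T=\prod_jp_{T^j}$, and over $\widetilde R$ the factors $p_{T^j}$ are pairwise comaximal. By the Chinese remainder theorem, $p_E$ is locally a product of monic divisors $p_{E^j}$ of the $p_{T^j}$, in a unique way. By uniqueness the relations at the vertices hold in each block separately. So each term of $C_r\ot_R\widetilde R$ is a direct sum, indexed by the sizes of all the $E^j$, of localized tensor products of $b$ web bimodules. Resultants between edges in different blocks are units.

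The differentials, and the homotopies of Lemma~\ref{lem:slide}, are linear over the alphabets on the edges of the unresolved braid. So the complex itself splits according to the sizes $|E^j|$ on these edges.

Take a summand in which $|X^j|\ne|Y'^j|$ at some crossing. There the coefficients of $p_X-p_{Y'}$ have no common zero, so they generate the unit ideal. By Lemma~\ref{lem:slide} the summand is contractible. Only one summand is left, in which $|E^j|=r_j$ on all edges of the braid. Its terms are those of $\widetilde C$.

\smallskip\noindent\emph{Step 2: correcting the differentials.}
At a crossing of this summand put $m_j=|Z^j|$ and $\Delta(Z)=\prod_{j<l}\Res(Z^j,Z^l)$. Define the units
$$u^+=\Delta(Z)\prod_{j\ne l}\frac{\Res(Z^j,X^l)}{\Res(Z^j,Y'^l)},\qquad
u^-=\Delta(Z)\prod_{j\ne l}\frac1{\Res(X^j,Y^l)}.$$
If an element $z$ is added to $Z^j$, then
$$\Delta(Z+z)=\epsilon_j\,\Delta(Z)\prod_{l\ne j}p_{Z^l}(z),\qquad\epsilon_j=(-1)^{m_1+\cdots+m_{j-1}}.$$
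Since $p_{Y'^l}=p_{Z^l}p_{B^l}$, it follows that
$$\frac{u^+(Z+z)}{u^+(Z)}=\epsilon_j\prod_{l\ne j}\frac{p_{X^l}(z)}{p_{B^l}(z)},\qquad
\frac{u^-(Z-z)}{u^-(Z)}=\epsilon_j\prod_{l\ne j}\frac1{p_{Z^l}(z)}.$$
Apart from $\epsilon_j$, these are exactly the factors which the other blocks contribute to the $z$-term of $d^+$ and $d^-$. Therefore
$$u^\pm d^\pm f=\sum_j\epsilon_j\,d^{\pm,j}(u^\pm f),$$
where $d^{\pm,j}$ is the differential of the $j$-th block. The right-hand side is the differential of a tensor product.

The unit $u^+$ has degree $2\sum_{j<l}m_jm_l$, which equals $m(m+1)-\sum_jm_j(m_j+1)$. The unit $u^-$ has degree $\sum_{j<l}(2m_jm_l-4r_jr_l)$, which is the corresponding difference of shifts for a negative crossing. So multiplication by $u^\pm$ preserves the $q$-degree.

Multiply by these units at all crossings and regroup the tensor factors by blocks, with the usual signs. We obtain a chain map $\rho\colon C_r\to\widetilde C$ of $R$-bimodules, and
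\begin{equation}\label{eq:decomp}
C_r\ot_R\widetilde R\cong\widetilde C\oplus(\text{a contractible complex}).
\end{equation}

\smallskip\noindent\emph{Step 3: Hochschild homology.}
Let $\widetilde R^\circ$ be the tensor product of one copy of $O_\br$ for each of $X_2,\ldots,X_n$. For a term $N$ of $\widetilde C$, flat base change gives
$$HH(R^\circ,N)=\Tor^{\widetilde R^\circ\ot\widetilde R^\circ}(\widetilde R^\circ\ot_{R^\circ}\widetilde R^\circ,N).$$
Since $\widetilde R^\circ$ is \'etale over $R^\circ$, the first argument is the product of the diagonal $\widetilde R^\circ$ and a second ring. The points of the second ring are pairs of different splittings of the same alphabets. On the support of $N$ the disjoint alphabets $T^j$ determine the splitting of every edge. So the second ring does not contribute, and $HH(R^\circ,N)=HH(\widetilde R^\circ,N)$.

By~\eqref{eq:decomp} and the K\"unneth formula, $\rho$ induces a homotopy equivalence
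\begin{equation}\label{eq:D}
D_r\ot_R\widetilde R\simeq(D_{r_1}\ot\cdots\ot D_{r_b})\bigl[\Res(T^j,T^l)^{-1}\bigr].
\end{equation}
Now take homology. The ring $R$ acts on $H_r$ through its quotient $\Lambda_r$, where all $X_i$ are equal. There the disjointness of the $T^j$ forces all splittings of the $X_i$ to coincide. As both rings are \'etale over $\Lambda_r$, we get $\Lambda_r\ot_R\widetilde R=O_\br$. Let $\psi_\br$ be the map induced by $\rho$. We have proved (1).

The units $u^\pm$ are products over pairs of blocks, and resultants are multiplicative in both arguments. So the maps $\rho$ satisfy (2). Exchanging two adjacent blocks multiplies $u^\pm$ by $(-1)^{m_jm_{j+1}}$, which is the sign rule for the homological degree. So they satisfy (3). Both properties pass to the $\psi_\br$, because Hochschild homology is functorial in the pair (ring, bimodule), and its K\"unneth map is associative and graded commutative. Finally, resultants are invariant under translation, so $\psi_\br$ commutes with $\partial$.
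\end{proof}

\section{The reconstruction}\label{sec:hull}

Let $S=\bC[x_1,\ldots,x_r]$ and $\delta=\prod_{i<j}(x_i-x_j)$. Put
$$G_r=\bigl(V^{\ot r}\ot S[\delta^{-1}]\bigr)^{S_r}.$$
By Proposition~\ref{prop:split}(3), the map $\psi=\psi_{(1,\ldots,1)}$ sends $H_r$ into $G_r$. Taking invariants in Proposition~\ref{prop:split}(1) gives
\begin{equation}\label{eq:generic}
H_r[\delta^{-2}]\cong G_r.
\end{equation}
Thus $H_r$ has rank $(\dim V)^r$, and the kernel of $\psi$ is its torsion submodule.

\begin{defn}
Let $M\subset G_2$ be the image of the gluing map $\psi_{(1,1)}\colon H_2\to G_2$. Put $W_1=H_1$. For $r\ge2$ put
$$W_r=G_r\cap\bigl(M\ot H_1^{\ot(r-2)}\bigr)|_{(2,1,\ldots,1)},$$
where the intersection is taken in $V^{\ot r}\ot S[\delta^{-1}]$.
\end{defn}

The pair $(V,M)$ is a finite amount of data. By~\eqref{eq:transl}, $M$ is determined by $M\cap\ker\partial$, which is a graded lattice over $\bC[(x_1-x_2)^2]$. Such a lattice is free. So $M$ is a free $\Lambda_2$-module, and $W_2=M$.

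Recall that the \emph{reflexive hull} of a module $N$ is its double dual $N^{**}$.

\begin{thm}\label{thm:hull}
For every knot and every $r$, the map $\psi$ induces an isomorphism of triply graded $\Lambda_r$-modules
$$H_r^{**}\cong W_r.$$
\end{thm}

\begin{proof}
Assume $r\geq 2$ and let $N=\psi(H_r)$. Then $H_r^{**}=N^{**}$, which is the intersection of the localizations of $N$ at the primes of height one. The only such prime containing $\delta^2$ is $\mathfrak d=(\delta^2)$. The module $N[\delta^{-2}]=G_r$ is projective over $\Lambda_r[\delta^{-2}]$. Hence
$$N^{**}=G_r\cap N_{\mathfrak d}.$$

Let $\br=(2,1,\ldots,1)$. By flatness, $N|_\br$ is the image of $H_r|_\br$ in $G_r|_\br$. By Proposition~\ref{prop:split}(1) and (2), this image is the free $O_\br$-module
$$N'=\bigl(M\ot H_1^{\ot(r-2)}\bigr)|_\br.$$
Note that $G_r|_\br=N'[(x_1-x_2)^{-2}]$.

The prime $\mathfrak d'=((x_1-x_2)^2)$ of $O_\br$ lies over $\mathfrak d$, and the map between the two local rings is faithfully flat. So an element $f\in G_r$ lies in $N_{\mathfrak d}$ if and only if it lies in $N'_{\mathfrak d'}$. Since $N'$ is free and $f$ can only have a pole along $x_1=x_2$, this happens if and only if $f\in N'$.
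\end{proof}

Duals commute with flat base change and with tensor products over $\bC$. So the theorem and Proposition~\ref{prop:split} also give
\begin{equation}\label{eq:Wsplit}
W_r|_\br=(W_{r_1}\ot\cdots\ot W_{r_b})|_\br\qquad\text{inside }G_r|_\br.
\end{equation}

\section{Exponential growth}\label{sec:growth}

The inequalities in the next lemma are due to Wedrich~\cite{We}. We include a proof, because we need the case of equality.

\begin{lem}\label{lem:ineq}
We have $\dim\overline H_r\ge(\dim V)^r$, with equality if and only if $H_r$ is free over $\Lambda_r$. Moreover, $\dim\overline H_{r+s}\ge\dim\overline H_r\cdot\dim\overline H_s$.
\end{lem}

\begin{proof}
The homology of $D_r$ is finitely generated. So $D_r$ is quasi-isomorphic to a minimal bounded complex $F_r$ of finitely generated graded free $\Lambda_r$-modules, and the total rank of $F_r$ is $\dim\overline H_r$. By~\eqref{eq:generic} its homology has rank $(\dim V)^r$. This gives the first inequality. Equality holds exactly when the differential of $F_r$ is zero, which by minimality is equivalent to the freeness of $H_r$.

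Let $P$ be the alphabet consisting of $r$ zeros and $s$ ones. The rank of $F_{r+s}$ is at least the dimension of the homology of the derived fibre of $D_{r+s}$ at $X_1=P$. As an $R$-module this homology is supported at the point $X_1=\cdots=X_n=P$. It is therefore unchanged by the \'etale base change to the local ring of $\widetilde R$ at the splitting into zeros and ones. By~\eqref{eq:D} it is the tensor product of the homologies of the derived fibres of $D_r$ at $\{0,\ldots,0\}$ and of $D_s$ at $\{1,\ldots,1\}$. By translation invariance these have dimensions $\dim\overline H_r$ and $\dim\overline H_s$.
\end{proof}

\begin{defn}
The knot $K$ has \emph{minimal growth} if
$$\limsup_{r\to\infty}\,(\dim\overline H_r)^{1/r}\le\dim\overline H_1.$$
\end{defn}

\begin{thm}\label{thm:growth}
The following are equivalent.
\begin{enumerate}
\item $K$ has minimal growth.
\item $\dim\overline H_r=(\dim\overline H_1)^r$ for all $r$.
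\item $H_r$ is free over $\Lambda_r$ for all $r$.
\end{enumerate}
If they hold, then for all $r$ there are triply graded isomorphisms
$$H_r\cong W_r,\qquad\overline H_r\cong W_r\ot_{\Lambda_r}\bC.$$
Thus the homology in every colour is determined by $H_1$, $H_2$ and the gluing map.
\end{thm}

\begin{proof}
If $\dim\overline H_r>(\dim V)^r$ for one $r$, then the inequalities $\dim\overline H_{kr}\ge(\dim\overline H_r)^k$ contradict (1). So (1) implies (2), and the converse is clear. Lemma~\ref{lem:ineq} shows that (2) and (3) are equivalent. A free module is its own reflexive hull, so Theorem~\ref{thm:hull} gives the isomorphisms.
\end{proof}

For an arbitrary knot the same argument works up to the first colour in which (2) fails, and in that colour the error is essentially finite-dimensional.

\begin{cor}\label{cor:defect}
Suppose that $r\geq2$ and $\dim\overline H_{r-1}=(\dim V)^{r-1}$. Then $H_s\cong W_s$ for all $s<r$. The kernel and the cokernel of $\psi\colon H_r\to W_r$ have the form $U\ot\bC[e_1]$ with $U$ finite-dimensional.
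\end{cor}

\begin{proof}
By the inequalities of Lemma~\ref{lem:ineq}, equality holds in every colour $s<r$. So these $H_s$ are free and equal to $W_s$. By Proposition~\ref{prop:split} and~\eqref{eq:Wsplit}, $\psi|_\br$ is then an isomorphism whenever $\br$ has at least two entries. Hence the kernel and the cokernel are supported on the line $x_1=\cdots=x_r$. Now apply~\eqref{eq:transl} to them.
\end{proof}

\section{The quiver and the colour 3}\label{sec:quiver}

Choose a homogeneous basis $v_1,\ldots,v_p$ of $V$, with degrees $(a_i,t_i,q_i)$. Give each $v_i$ an arbitrary integer \emph{weight}. Then $G_r$ is the direct sum of finitely many weight spaces $G_r^w$, which are $\Lambda_r$-submodules. For a submodule $N\subset G_r$, let
$$\ini N=\bigoplus_w\mathrm{pr}_w\bigl(N\cap G_r^{\ge w}\bigr)\subset G_r$$
be its associated graded module for the weight filtration. If $N$ is finitely generated and triply graded, then $N$ and $\ini N$ have the same Poincar\'e series. The operation $\ini$ commutes with flat base change and with tensor products over $\bC$.

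\begin{defn}
Let $c_{ij}$ be the least order along $x_1=x_2$ of the coefficient of $v_i\ot v_j$ in an element of $\ini M$.
\end{defn}

The $c_{ij}$ are integers, because $\ini M$ is finitely generated and has full rank. Invariance under $S_2$ shows that $c_{ij}=c_{ji}$ and $c_{ii}\equiv a_i+t_i\pmod2$. As in~\cite{KRSS}, we view $(c_{ij})$ as the matrix of a symmetric quiver with one vertex for each generator of $V$, in which negative entries are allowed. Put $(q^2)_d=\prod_{k=1}^d(1-q^{2k})$ and
$$Q_r=\sum_{d_1+\cdots+d_p=r}q^{\sum_{i,j}c_{ij}d_id_j-\sum_ic_{ii}d_i}\prod_{i=1}^p\frac{(a^{a_i}t^{t_i}q^{q_i})^{d_i}}{(q^2)_{d_i}}.$$

Let $W_r^c\subset G_r$ be the submodule of elements in which the coefficient of each $v_{i_1}\ot\cdots\ot v_{i_r}$ lies in
\begin{equation}\label{eq:vdm}
\prod_{k<l}(x_k-x_l)^{c_{i_ki_l}}\cdot S.
\end{equation}
Such an element is determined by its coefficients with $i_1\le\cdots\le i_r$. Suppose that $i$ occurs $d_i$ times among these indices. By the parity of the $c_{ii}$, the coefficient is the product in~\eqref{eq:vdm} times an arbitrary element of $\Lambda_{d_1}\ot\cdots\ot\Lambda_{d_p}$. Hence $W_r^c$ is free over $\Lambda_r$, with Poincar\'e series $Q_r$. It is clear from~\eqref{eq:vdm} that the modules $W_r^c$ also satisfy~\eqref{eq:Wsplit}.

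\begin{thm}\label{thm:quiver}
For every knot, every choice of basis and weights and every $r$, the Poincar\'e series of $W_r$ is coefficientwise at most $Q_r$. If equality holds for $r=3$, then it holds for all $r$, and all the $W_r$ are free.
\end{thm}

We need a lemma from commutative algebra.

\begin{lem}\label{lem:local}
Let $(A,\mathfrak m)$ be a regular local ring of dimension $d\ge4$ and let $s\in\mathfrak m\setminus\mathfrak m^2$. Let $E$ be a finitely generated reflexive $A$-module. Suppose that $E/sE$ is a submodule of a finitely generated free $A/s$-module $F$, with quotient $L$ of finite length. Then $L=0$.
\end{lem}

\begin{proof}
Since $F$ has depth $d-1\ge3$, we have $H^1_{\mathfrak m}(E/sE)=L$ and $H^2_{\mathfrak m}(E/sE)=0$. Since $E$ is reflexive, $H^1_{\mathfrak m}(E)=0$. So there is an exact sequence
$$0\to L\to H^2_{\mathfrak m}(E)\xrightarrow{\ s\ }H^2_{\mathfrak m}(E)\to0.$$
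Suppose that $L\ne0$. By local duality $\Ext_A^{d-2}(E,A)$ is non-zero, and $s$ acts injectively on it. Its support therefore contains a prime $\mathfrak q\ne\mathfrak m$.

Then $E_{\mathfrak q}$ has projective dimension at least $d-2$, so that $2\le d-2\le\dim A_{\mathfrak q}\le d-1$. By the Auslander--Buchsbaum formula $E_{\mathfrak q}$ has depth at most 1. This is impossible for a non-zero reflexive module over a regular local ring of dimension at least 2.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:quiver}]
By~\eqref{eq:Wsplit} we have
\begin{equation}\label{eq:insplit}
(\ini W_r)|_\br=(\ini W_{r_1}\ot\cdots\ot\ini W_{r_b})|_\br.
\end{equation}
Take $\br=(2,1,\ldots,1)$. Then the coefficients of an element of $\ini W_r$ have the orders required by~\eqref{eq:vdm} along $x_1=x_2$. By symmetry they have the required orders along all diagonals. So $\ini W_r\subset W_r^c$, which proves the inequality. Let $L_r=W_r^c/\ini W_r$, and note that $L_1=0$.

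Now suppose that $L_3=0$. Then~\eqref{eq:insplit} for $\br=(2,1)$ gives $L_2=0$, because $O_{(2,1)}$ is faithfully flat over $\Lambda_2$. It follows that $L_r|_\br=0$ whenever all entries of $\br$ are at most 3. So $L_r$ is supported on the alphabets which contain an element of multiplicity at least 4. These form a closed set of codimension 3.

Let $s$ be a new variable, and let $\lambda$ be the automorphism of $G_r[s^{\pm1}]$ which multiplies $G_r^w$ by $s^w$. Consider the Rees module
$$\mathcal E=\lambda\bigl(W_r[s^{\pm1}]\bigr)\cap G_r[s].$$
It satisfies $\mathcal E/s\mathcal E=\ini W_r$. It is finitely generated over $\Lambda_r[s]$, because the poles of elements of $W_r$ have bounded order.

It is also reflexive. Indeed, the two modules in its definition are $\mathcal E[s^{-1}]$ and $\mathcal E[\delta^{-2}]$, and both are reflexive over the corresponding localizations. No prime of height one contains both $s$ and $\delta^2$. So $\mathcal E$ is the intersection of its localizations at the primes of height one.

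If $L_r\ne0$, choose a minimal prime $\mathfrak p$ of its support. It has height at least 3. Apply Lemma~\ref{lem:local} with $A$ the localization of $\Lambda_r[s]$ at $(\mathfrak p,s)$, with $E=\mathcal E\ot A$ and with $F=(W_r^c)_{\mathfrak p}$. We get $(L_r)_{\mathfrak p}=0$, a contradiction. Hence $\ini W_r=W_r^c$ for all $r$.

Finally, $W_r$ now has a finite filtration whose quotients are the weight spaces of $W_r^c$. These are free, so $W_r$ is free.
\end{proof}

\begin{cor}\label{cor:quiver}
Suppose that $K$ has minimal growth. Suppose also that, for some basis and weights, the Poincar\'e polynomial of $\overline H_3$ is $(q^2)_3\,Q_3$. Then for every $r$ the Poincar\'e polynomial of $\overline H_r$ is
$$\overline P_r=\sum_{d_1+\cdots+d_p=r}\frac{(q^2)_r}{(q^2)_{d_1}\cdots(q^2)_{d_p}}\,q^{\sum_{i,j}c_{ij}d_id_j-\sum_ic_{ii}d_i}\prod_{i=1}^p(a^{a_i}t^{t_i}q^{q_i})^{d_i}.$$
In particular, the $\overline P_r$ satisfy a non-trivial linear recursion in $r$ whose coefficients are polynomials in $a$, $t$, $q$ and $q^r$.
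\end{cor}

\begin{proof}
By Theorem~\ref{thm:growth}, $W_r=H_r$ is free, so its Poincar\'e series is $\overline P_r/(q^2)_r$. The formula follows from Theorem~\ref{thm:quiver}. It is a finite multisum of a proper $q$-hypergeometric term, and such a sum satisfies a recursion of the stated form by the theorem of Wilf and Zeilberger~\cite{WZ}.
\end{proof}

This is the exterior power version of the homological knots-quivers formula of~\cite{KRSS}, together with the recursion predicted in~\cite{FGS}.

\section{Questions about the higher colours}\label{sec:questions}

Corollary~\ref{cor:quiver} has two hypotheses. The second is a finite calculation for a given basis and given weights, but minimal growth involves all colours. By Corollary~\ref{cor:defect} it can only fail through finite-dimensional contributions on the line $x_1=\cdots=x_r$, or because $W_r$ is not free there. The kernels and cokernels in that corollary are natural candidates for the additional vertices proposed in~\cite{EKL}.

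\begin{ques}
Is there a computable bound, in terms of a braid for $K$, on the first colour in which $H_r$ can fail to be free?
\end{ques}

\begin{ques}
Does minimal growth alone imply a recursion for the $\overline P_r$?
\end{ques}

By Theorem~\ref{thm:growth}, the second question only concerns the modules $W_r$, and so only the colours 1 and 2.

\end{document}
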